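\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Cantor}{2^\mathbb{N}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}

\title{Wilker Spaces, Core-Compactness and Smyth Powerspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space is Wilker if any compact set covered by two open sets can be covered by two compact sets, one inside each of them. Xu singled out two central open problems about this property: Does it follow from core-compactness, and is it inherited by the Smyth powerspace?

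We answer both in the negative, already among compact countably-based spaces. The core-compact counterexample comes from a diagonalization against all possible splittings of one compact set. It is a $\Sigma^0_2$-subspace of a quasi-Polish space, which is the least possible complexity. The counterexample for the powerspace can be taken to be either sober or countable.

On the positive side, we determine the first countable spaces whose product with every Wilker space is Wilker. They are characterized by a weak form of local compactness, and this property does pass to the Smyth powerspace.
\end{abstract}

\section{Introduction}

\subsubsection*{Wilker spaces}
\begin{definition}
A topological space $\bX$ is \emph{Wilker}, if for all open $U_1, U_2 \subseteq \bX$ and every compact $K \subseteq U_1 \cup U_2$ there are compact sets $K_1 \subseteq U_1$ and $K_2 \subseteq U_2$ with $K \subseteq K_1 \cup K_2$.
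\end{definition}

The condition goes back to work of \name{Wilker} on function spaces \cite{wilker}, and was used by \name{Keimel} and \name{Lawson} in extending valuations to measures \cite{keimellawson}. It holds in Hausdorff spaces and in locally compact spaces. \name{De Brecht} and \name{Kawai} established it for quasi-Polish spaces \cite{debrechtkawai}, and \name{de Brecht}, \name{Goubault-Larrecq}, \name{Jia} and \name{Lyu} for all $G_\delta$-subspaces of locally compact sober spaces \cite{lcs}.

Recently, \name{Xu} \cite{xu} showed that a product of two Wilker spaces need not be Wilker, even if the factors are countable and compact. He ends with two problems that he regards as central \cite[Section 9.1]{xu}, which we state next.

\subsubsection*{Core-compact spaces}
A space is core-compact if its lattice of open sets is continuous. These are precisely the exponentiable spaces. \name{Hofmann} and \name{Lawson} \cite{hofmannlawson} proved that a sober core-compact space is locally compact, and used a non-Borel set of reals to build a core-compact space that is not locally compact. Their space is nevertheless Wilker \cite{xu}.

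\begin{problem}[{\name{Xu} \cite[(W2), Question 4.2]{xu}}]
\label{prob:core}
Is every core-compact $T_0$-space Wilker?
\end{problem}

The answer is known to be positive for Scott spaces of complete lattices \cite[Proposition 4.6]{xu}.

\subsubsection*{The Smyth powerspace}
The Smyth powerspace $P_S(\bX)$ consists of the non-empty compact saturated subsets of $\bX$, with the upper Vietoris topology.

\begin{problem}[{\name{Xu} \cite[(W1), Question 8.5]{xu}}]
\label{prob:smyth}
If $\bX$ is Wilker, must $P_S(\bX)$ be Wilker?
\end{problem}

The reverse implication always holds, and the answer is positive for locally compact and for quasi-Polish spaces \cite{xu}.

\subsubsection*{Our contributions}
We solve both problems. Theorem \ref{theo:core} gives an explicit core-compact space that is not Wilker. It is compact, countably-based, and $\Sigma^0_2$ in a quasi-Polish space. Since $\Pi^0_2$-subspaces of quasi-Polish spaces are Wilker, the complexity cannot be lowered. Theorem \ref{theo:smyth} gives compact countably-based Wilker spaces, one sober and one countable, whose Smyth powerspaces are not Wilker. Theorem \ref{theo:productive} then identifies, for first countable spaces, what has to be added to Wilker's condition to make it stable under products with arbitrary Wilker spaces.

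\subsubsection*{Structure of the article}
Section \ref{sec:initial} collects the background and isolates an obstruction to splitting compact sets, on which both counterexamples rest. Problem \ref{prob:core} is solved in Section \ref{sec:core}, and Problem \ref{prob:smyth} in Section \ref{sec:smyth}. Section \ref{sec:other} contains the positive results.

\section{Initial observations on Wilker spaces}
\label{sec:initial}

\subsection{Background on non-Hausdorff spaces}

A general reference is \cite{goubault}. All our spaces are $T_0$. Compactness includes no separation axiom, and \emph{locally compact} means that each point has a neighbourhood base of compact sets. We write $x \leq y$ if every open set containing $x$ contains $y$. The upward closure of $A$ in this order is $\up A$, and $A$ is \emph{saturated} if $A = \up A$. A set is compact iff its upward closure is. The sets $\Box U = \{A \in P_S(\bX) \mid A \subseteq U\}$, for $U$ open, form a base of $P_S(\bX)$.

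A space is \emph{core-compact} iff every open neighbourhood $V$ of a point $x$ contains an open neighbourhood $U$ of $x$ such that each open cover of $V$ has a finite subfamily covering $U$. The following way of producing such spaces is due to \name{Hofmann} and \name{Lawson} \cite{hofmannlawson}.

\begin{lemma}
\label{lem:dense}
Let $\bY$ be locally compact and $\bX \subseteq \bY$. Assume that for every $y \in \bY$ and every open $V \ni y$ there is some $x \in \bX \cap V$ with $x \leq y$. Then $\bX$ is core-compact.
\begin{proof}
Let $V \subseteq \bY$ be open and $x \in \bX \cap V$. Pick an open $U$ and a compact $C$ in $\bY$ with $x \in U \subseteq C \subseteq V$. By the assumption, any family of open subsets of $\bY$ covering $\bX \cap V$ covers all of $V$. Finitely many of its members then cover $C$, and hence $\bX \cap U$.
\end{proof}
\end{lemma}

A space is \emph{sober} if each non-empty irreducible closed set is the closure of a point. Finite products of sober spaces are sober.

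\begin{observation}
\label{obs:sober}
If an open subspace $O \subseteq \bX$ and its complement are both sober, so is $\bX$.
\begin{proof}
Let $C$ be non-empty, irreducible and closed. If $C$ misses $O$, use sobriety of the complement. Otherwise $C \cap O$ is irreducible and closed in $O$, and dense in $C$. A point that is dense in $C \cap O$ is then dense in $C$.
\end{proof}
\end{observation}

The \emph{lifting} $\bX_\bot$ contains $\bX$ as an open subspace, together with a new point $\bot$ whose only neighbourhood is the whole space. It is always compact.

\begin{observation}
\label{obs:closure}
If $\bX$ and $\bY$ are Wilker, so are $\bX_\bot$ and the disjoint sum $\bX + \bY$.
\begin{proof}
If a compact subset of $\bX_\bot$ contains $\bot$, then one of any two open sets covering it is the whole space. If it does not contain $\bot$, we split it in $\bX$. In a sum, we split in each summand separately.
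\end{proof}
\end{observation}

\subsection{Background on quasi-Polish spaces}

In a not necessarily metrizable space, a set is $\Sigma^0_2$ if it is a countable union of differences of two open sets, and $\Pi^0_2$ if its complement is $\Sigma^0_2$. The $\Sigma^0_2$-sets are closed under countable unions, finite intersections and continuous preimages. Quasi-Polish spaces are the countably-based completely quasi-metrizable spaces. We need them only to locate our example, via the following facts.

\begin{proposition}[\name{de Brecht} \cite{debrecht}, \name{de Brecht} \& \name{Kawai} \cite{debrechtkawai}]
\label{prop:quasipolish}
Countably-based locally compact sober spaces are quasi-Polish, and so are $\Pi^0_2$-subspaces of quasi-Polish spaces. Every quasi-Polish space is Wilker.
\end{proposition}

\subsection{An obstruction to splitting}

We regard the points of Cantor space $\Cantor$ as subsets of $\mathbb{N}$. Let $\Fin$ be the set of finite subsets of $\mathbb{N}$, and let $\bQ$ be $\Fin$ with the subspace topology from $\Cantor$. Put
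\[ D_k = \{A \subseteq \mathbb{N} \mid |A| \geq k\}. \]
Each $D_k$ is open in $\Cantor$. Its complement is therefore a compact subset of $\bQ$.

\begin{lemma}
\label{lem:escape}
Let $S \subseteq \Fin$ contain $\emptyset$, and assume that for every $F \in S$ we have $F \cup \{n\} \in S$ for all sufficiently large $n$. Then no compact subset of $\bQ$ contains $S$.
\begin{proof}
There is a chain $F_0 \subsetneq F_1 \subsetneq \ldots$ in $S$. It converges in $\Cantor$ to its union, which is infinite. But compact subsets of $\bQ$ are closed in $\Cantor$.
\end{proof}
\end{lemma}

Take new points $h_0, h_1, \ldots$ and $m$, and let $H = \{h_k \mid k \in \mathbb{N}\} \cup \{m\}$.

\begin{definition}
The space $\bL$ has underlying set $\Cantor \cup H$. Its basic open sets are the clopen subsets of $\Cantor$ and, for $k \in \mathbb{N}$, the sets
\[ P_k = \{h_k\} \cup D_k, \qquad R_k = \{m\} \cup \{h_j \mid j \geq k\} \cup D_k. \]
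We put $M = \Fin \cup \{m\}$, $V_1 = \Cantor$ and $V_2 = R_1$.
\end{definition}

These sets do form a base: we have $R_j \subseteq R_k$ and $P_j \subseteq R_k$ for $j \geq k$, and all other intersections of two distinct basic sets are open subsets of $\Cantor$. The open subspace $\Cantor$ of $\bL$ carries its usual topology. The closed subspace $H$ is a Hausdorff sequence converging to $m$.

\begin{proposition}
\label{prop:L}
The space $\bL$ is compact, locally compact, sober and countably-based. The set $M$ is compact and $\Sigma^0_2$ in $\bL$, and $M \subseteq V_1 \cup V_2$.
\begin{proof}
We check that all basic open sets are compact. This is clear for clopen subsets of $\Cantor$. The set $P_k$ is the least neighbourhood of $h_k$. In an open cover of $R_k$, the member containing $m$ contains $R_n$ for some $n \geq k$, and $R_k = R_n \cup P_k \cup \ldots \cup P_n$. Thus $\bL$ is locally compact, and it is compact since it equals $R_0$. Sobriety follows from Observation \ref{obs:sober}.

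Any neighbourhood of $m$ contains some $R_k$, and $M \setminus R_k = \Cantor \setminus D_k$ is compact. Hence $M$ is compact. Finally, $\{m\}$ is closed, and each of the countably many other points of $M$ is closed in the open set $\Cantor$. So $M$ is $\Sigma^0_2$.
\end{proof}
\end{proposition}

Being locally compact, $\bL$ is Wilker. However, any splitting of $M$ needs points from outside of $M$:

\begin{lemma}
\label{lem:outside}
Let $C_1 \subseteq V_1$ and $C_2 \subseteq V_2$ be compact subsets of $\bL$ with $M \subseteq C_1 \cup C_2$. Then $C_1$ has an element outside of $\Fin$, or $C_2$ contains some $h_k$.
\begin{proof}
Assume that neither holds. Then $C_1$ is a compact subset of $\bQ$, and it contains $S = \Fin \setminus C_2$. We have $\emptyset \in S$, since $\emptyset \notin V_2$.

Let $F \in S$ have $k$ elements. The set $C_2 \setminus R_{k+2}$ is closed in $C_2$, hence compact. It contains no point of $H$, so it is a closed subset of $\Cantor$, and it misses $F$. The sets $F \cup \{n\}$ lie outside of $R_{k+2}$ and converge to $F$ in $\Cantor$. Thus $F \cup \{n\} \in S$ for all large $n$. This contradicts Lemma \ref{lem:escape}.
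\end{proof}
\end{lemma}

\section{Core-compact spaces need not be Wilker}
\label{sec:core}

\begin{theorem}
\label{theo:core}
There is a compact, countably-based, core-compact $T_0$-space that is not Wilker. It can be obtained as a $\Sigma^0_2$-subspace of a locally compact quasi-Polish space.
\end{theorem}

We construct the space after a preparatory lemma, and verify its properties in Lemmata \ref{lem:properties} and \ref{lem:notwilker}.

The difficulty is that a subspace satisfying the assumption of Lemma \ref{lem:dense} can omit only few points, whereas there are continuum many splittings to destroy. We therefore use a Cantor set of copies of $\bL$, and let each copy deal with one splitting. Every point is replaced by a chain, from which a single element can be removed without harm. The element to remove is found by the classical device of evaluating a universal function on the diagonal.

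\begin{lemma}
\label{lem:diagonal}
Let $\bZ$ be a compact, metrizable, zero-dimensional space. There is a lower semicontinuous $g : \Cantor \times \bZ \to [0,1]$ with the following property. For every lower semicontinuous $f : \Cantor \times \bZ \to [0,1]$ there is some $t \in \Cantor$ such that $f(t,z) = g(t,z)$ for all $z \in \bZ$.
\begin{proof}
Let $(B_n,q_n)_{n \in \mathbb{N}}$ list all pairs consisting of a clopen subset of $\Cantor \times \bZ$ and a rational number in $[0,1]$. With $\sup \emptyset = 0$, define
\[ g(t,z) = \sup \{q_n \mid n \in t \text{ and } (t,z) \in B_n\}. \]
For fixed $n$, the condition on $(t,z)$ is clopen. So $g$ is a supremum of continuous functions, and thus lower semicontinuous.

Given $f$, let $t$ be the set of all $n$ such that $f \geq q_n$ everywhere on $B_n$. Then $g(t,z) \leq f(t,z)$ for every $z$. Conversely, let $q$ be rational with $0 \leq q < f(t,z)$. The point $(t,z)$ has a clopen neighbourhood $B$ on which $f > q$. If $(B_n,q_n) = (B,q)$, then $n \in t$, and so $g(t,z) \geq q$. Hence $g(t,z) = f(t,z)$.
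\end{proof}
\end{lemma}

From now on, $\bZ$ is the disjoint sum of the Hausdorff spaces $\Cantor$ and $H$. It has the same points as $\bL$, but a finer topology. Fix $g$ as in Lemma \ref{lem:diagonal}.

Let $\bJ$ be the interval $[0,1]$ with the Scott topology, whose open sets are $[0,1]$ and the sets $(r,1]$. This space is compact, locally compact, sober and countably-based, and its order $\leq$ is the usual one. Every non-empty compact subset of $\bJ$ has a least element.

\begin{definition}
Let $\bY = \Cantor \times \bL \times \bJ$, and let $\bX$ be the subspace
\[ \bX = \{(t,z,r) \in \bY \mid z \in M \text{ or } r = 0 \text{ or } r \neq g(t,z)\}. \]
\end{definition}

By Propositions \ref{prop:L} and \ref{prop:quasipolish}, $\bY$ is a locally compact quasi-Polish space. In particular, $\bX$ is a countably-based $T_0$-space.

\begin{lemma}
\label{lem:properties}
The space $\bX$ is compact and core-compact, and it is $\Sigma^0_2$ in $\bY$.
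\begin{proof}
The compact set $\Cantor \times \bL \times \{0\}$ is contained in $\bX$, and every point lies above one of its points. So $\bX$ is compact.

To apply Lemma \ref{lem:dense}, let $V$ be an open neighbourhood of $(t,z,r) \in \bY$. If $r = 0$, this point itself is in $\bX$. Otherwise $(t,z,r') \in V$ for all $r' < r$ sufficiently close to $r$. Choosing such an $r'$ different from $g(t,z)$ gives a point of $\bX \cap V$ below $(t,z,r)$. So $\bX$ is core-compact.

The condition $z \in M$ is $\Sigma^0_2$ by Proposition \ref{prop:L}, and the condition $r = 0$ is closed. Next, $r \neq g(t,z)$ holds iff there is a rational $q$ with
\[ g(t,z) \leq q < r \qquad \text{or} \qquad r \leq q < g(t,z). \]
The condition $r > q$ is open. The space $\Cantor \times \bL$ is partitioned into the open set $\Cantor \times \Cantor$ and the closed set $\Cantor \times H$, and on each part the condition $g(t,z) > q$ is relatively open. Hence both this condition and its negation are $\Sigma^0_2$. It follows that $\bX$ is $\Sigma^0_2$.
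\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:notwilker}
The space $\bX$ is not Wilker.
\begin{proof}
Consider
\[ K = \Cantor \times M \times \{1\}, \qquad U_i = \bX \cap \left(\Cantor \times V_i \times (0,1]\right) \quad (i = 1,2). \]
Then $K$ is a compact subset of $\bX$, the $U_i$ are open, and $K \subseteq U_1 \cup U_2$. Suppose that there are compact $K_i \subseteq U_i$ with $K \subseteq K_1 \cup K_2$.

We first encode this splitting by a function. Put
\[ K^* = K_1 \cup \left(K_2 \cap (\Cantor \times H \times \bJ)\right). \]
Since $H$ is closed in $\bL$, both parts of the union are compact. The middle coordinates lie in $\Cantor$ for the first part, and in $H$ for the second. On each of these two sets the topologies of $\bL$ and $\bZ$ agree. Therefore $K^*$ is compact as a subset of $\Cantor \times \bZ \times \bJ$.

Points of $\Cantor \times \bZ$ are closed, so each section $\{r \mid (t,z,r) \in K^*\}$ is compact in $\bJ$. Let $f(t,z)$ be its least element if it is non-empty, and $1$ otherwise. For $0 \leq c < 1$, the set $\{(t,z) \mid f(t,z) \leq c\}$ is the projection of $K^* \cap (\Cantor \times \bZ \times [0,c])$. The latter set is closed in $K^*$. Its projection is thus compact, and hence closed in the Hausdorff space $\Cantor \times \bZ$. So $f$ is lower semicontinuous.

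By Lemma \ref{lem:diagonal}, we can fix $t$ with $f(t,z) = g(t,z)$ for all $z$. We claim that
\begin{equation}
\label{eq:claim}
(t,z,r) \in K^* \quad \Longrightarrow \quad z \in M.
\end{equation}
Indeed, the section at $(t,z)$ is then non-empty, so $(t,z,g(t,z)) \in K^*$. As $K^* \subseteq U_1 \cup U_2$, this point belongs to $\bX$ and has positive last coordinate. By the definition of $\bX$, this forces $z \in M$.

Now let $C_i = \{z \in \bL \mid \exists r \ (t,z,r) \in K_i\}$. This is the projection of a closed subset of $K_i$, hence a compact subset of $V_i$. From $K \subseteq K_1 \cup K_2$ we get $M \subseteq C_1 \cup C_2$. By (\ref{eq:claim}), we have $C_1 \subseteq M \cap V_1 = \Fin$ and $C_2 \cap H \subseteq \{m\}$. This contradicts Lemma \ref{lem:outside}.
\end{proof}
\end{lemma}

This proves Theorem \ref{theo:core}. By Proposition \ref{prop:quasipolish}, the theorem becomes false if $\Sigma^0_2$ is replaced by $\Pi^0_2$. As locally compact spaces are Wilker, we also see that non-Borel sets are not needed to separate core-compactness from local compactness.

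\begin{corollary}
A core-compact $\Sigma^0_2$-subspace of a quasi-Polish space need not be locally compact.
\end{corollary}

\section{Smyth powerspaces of Wilker spaces}
\label{sec:smyth}

\begin{theorem}
\label{theo:smyth}
There is a compact, sober, countably-based Wilker space whose Smyth powerspace is not Wilker. There is also a compact, countable, countably-based Wilker space with this property.
\end{theorem}

The proof has two parts. Proposition \ref{prop:sum} reduces the problem to one about products, and Lemmata \ref{lem:E} and \ref{lem:product} supply suitable factors. From here on, $\bX$ and $\bY$ again denote arbitrary spaces.

\begin{proposition}
\label{prop:sum}
If $P_S(\bX + \bY)$ is Wilker, then so is $\bX \times \bY$.
\begin{proof}
For $A \in P_S(\bX + \bY)$, let $\rho(A)$ be the compact, possibly empty rectangle $(A \cap \bX) \times (A \cap \bY)$. For open $W \subseteq \bX \times \bY$, let $\widehat{W} = \{A \mid \rho(A) \subseteq W\}$.

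The set $\widehat{W}$ is open. For if $A \in \widehat{W}$, the tube lemma gives open sets $U \supseteq A \cap \bX$ and $V \supseteq A \cap \bY$ with $U \times V \subseteq W$. (If one side of the rectangle is empty, take the corresponding open set to be empty and the other to be the whole summand.) Then $A \in \Box(U \cup V) \subseteq \widehat{W}$.

Moreover, if $\mathcal{C} \subseteq P_S(\bX + \bY)$ is compact, then so is $\bigcup_{A \in \mathcal{C}} \rho(A)$. To see this, let $(W_j)_j$ be a directed open cover of the union. Each $\rho(A)$ lies in a single $W_j$, so the $\widehat{W}_j$ form a directed open cover of $\mathcal{C}$. One of them contains $\mathcal{C}$, and then $W_j$ contains the union.

The map $e : \bX \times \bY \to P_S(\bX + \bY)$ given by $e(x,y) = \up\{x,y\}$ is continuous, and $\rho(e(x,y)) = \up\{(x,y)\}$. Let $K \subseteq W_1 \cup W_2$, with $K$ compact and the $W_i$ open. Then $e(K)$ is a compact subset of $\widehat{W}_1 \cup \widehat{W}_2$. By assumption, it is covered by two compact sets $\mathcal{C}_i \subseteq \widehat{W}_i$. The compact sets $K_i = \bigcup_{A \in \mathcal{C}_i} \rho(A)$ satisfy $K_i \subseteq W_i$ and $K \subseteq K_1 \cup K_2$.
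\end{proof}
\end{proposition}

Together with Observation \ref{obs:closure} and \name{Xu}'s product counterexample \cite[Theorem 3.16]{xu}, this already answers Problem \ref{prob:smyth}. To obtain the further properties listed in Theorem \ref{theo:smyth}, we construct the factors directly.

\begin{definition}
The space $\bE$ consists of all subsets of $\mathbb{N}$ and an additional point $m$. Its basic open sets are
\[ [F] = \{A \subseteq \mathbb{N} \mid F \subseteq A\} \quad (F \in \Fin), \qquad D_k \cup \{m\} \quad (k \in \mathbb{N}). \]
By $\bE_0$ we denote its countable subspace $\Fin \cup \{m\}$.
\end{definition}

This is a base, since $D_k$ is the union of the sets $[F]$ with $|F| = k$. The open subspace $\bE \setminus \{m\}$ is the powerset of $\mathbb{N}$ with the Scott topology, which is sober. So $\bE$ is sober by Observation \ref{obs:sober}. The next two proofs apply equally to $\bE$ and to $\bE_0$; in the second case, all sets are to be intersected with $\bE_0$.

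\begin{lemma}
\label{lem:E}
The spaces $\bE$ and $\bE_0$ are compact and Wilker.
\begin{proof}
Each $[F]$ is compact, being the least neighbourhood of $F$. So the whole space $[\emptyset] \cup \{m\}$ is compact.

Let $K \subseteq U_1 \cup U_2$, with $K$ compact and the $U_i$ open. After exchanging the indices if necessary, the compact set $K \setminus U_2$ does not contain $m$. It is thus covered by finitely many sets $[F] \subseteq U_1$. Their union $K_1$ is compact and open. The set $K_2 = K \setminus K_1$ is closed in $K$, hence compact, and it is contained in $U_2$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:product}
Neither $\bQ_\bot \times \bE$ nor $\bQ_\bot \times \bE_0$ is Wilker.
\begin{proof}
Let $K = \{(F,F) \mid F \in \Fin\} \cup \{(\bot,m)\}$. Any neighbourhood of $(\bot,m)$ contains $\bQ_\bot \times (D_k \cup \{m\})$ for some $k$. The points of $K$ outside of this set form the image of the compact set $\Fin \setminus D_k \subseteq \bQ$ under the continuous map $F \mapsto (F,F)$. So $K$ is compact. It is covered by the open sets
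\[ W_1 = \bQ \times \bE, \qquad W_2 = \bQ_\bot \times (D_1 \cup \{m\}). \]
Suppose that $K \subseteq K_1 \cup K_2$ with compact $K_i \subseteq W_i$. Let $C_1 \subseteq \bQ$ be the first projection of $K_1$, and let $C_2 \subseteq D_1 \cup \{m\}$ be the second projection of $K_2$. Both are compact. Define
\[ S = \{F \in \Fin \mid \text{no subset of } F \text{ belongs to } C_2\}. \]
Then $\emptyset \in S$. If $F \in S$, then $(F,F) \notin K_2$, so $F \in C_1$. Thus $S \subseteq C_1$.

Let $F \in S$ have $k$ elements. The set $C = C_2 \setminus (D_{k+2} \cup \{m\})$ is compact and consists of finite sets. So there are finitely many $A_1, \ldots, A_p \in C$ with $C \subseteq [A_1] \cup \ldots \cup [A_p]$. Take any $n \notin A_1 \cup \ldots \cup A_p$. A subset of $F \cup \{n\}$ belonging to $C_2$ would belong to $C$, and hence would contain some $A_i$. Then $A_i \subseteq F$, which is impossible as $F \in S$. Therefore $F \cup \{n\} \in S$ for all large $n$, in contradiction to Lemma \ref{lem:escape}.
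\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:smyth}]
The space $\bQ$ is Hausdorff, hence Wilker. By Observation \ref{obs:closure} and Lemma \ref{lem:E}, the sums $\bQ_\bot + \bE$ and $\bQ_\bot + \bE_0$ are Wilker. Both are compact and countably-based. The first is sober by Observation \ref{obs:sober}, and the second is countable. By Proposition \ref{prop:sum} and Lemma \ref{lem:product}, their Smyth powerspaces are not Wilker.
\end{proof}

\section{A productive form of Wilker's condition}
\label{sec:other}

In view of these failures, one may look for a strengthening of Wilker's condition that still covers Hausdorff spaces and locally compact spaces, but has better closure properties.

\begin{definition}
Call $\bX$ \emph{relatively locally compact}, if for every compact $K \subseteq \bX$, every $x \in K$ and every open $U \ni x$ there are an open $V \ni x$ and a compact $C$ with $K \cap V \subseteq C \subseteq U$.
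\end{definition}

Locally compact spaces clearly have this property. Hausdorff spaces have it because their compact subspaces are locally compact.

\begin{theorem}
\label{theo:productive}
For a first countable space $\bX$, the following are equivalent:
\begin{enumerate}
\item $\bX$ is relatively locally compact.
\item $\bX \times \bY$ is Wilker for every Wilker space $\bY$.
\end{enumerate}
The implication $1. \Rightarrow 2.$ holds for all spaces $\bX$.
\begin{proof}
\begin{description}
\item[$1. \Rightarrow 2.$] Let $K \subseteq W_1 \cup W_2$ with $K \subseteq \bX \times \bY$ compact and the $W_i$ open. Let $A$ be the projection of $K$ to $\bX$. Each point of $K$ lies in an open rectangle contained in $W_1$ or in $W_2$. Apply (1) to $A$ and the first side of that rectangle, and then use compactness of $K$. This yields a finite open cover $(U_a \times V_a)_{a \in I}$ of $K$ and compact sets $C_a \supseteq A \cap U_a$ such that each $C_a \times V_a$ is contained in $W_1$ or in $W_2$.

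For $S \subseteq I$, let $B_S$ be the projection to $\bY$ of
\[ \{(x,y) \in K \mid x \notin U_a \text{ for all } a \in I \setminus S\}. \]
The displayed set is closed in $K$, so $B_S$ is compact. Moreover, $B_S \subseteq \bigcup_{a \in S} V_a$. By induction, Wilker's condition extends to finite covers. Hence there are compact sets $B_{S,a} \subseteq V_a$, for $a \in S$, that cover $B_S$.

Given $(x,y) \in K$, let $S = \{a \mid x \in U_a\}$. Then $y \in B_S$, so $(x,y) \in C_a \times B_{S,a}$ for some $a \in S$. Thus $K$ is covered by finitely many compact rectangles, each contained in $W_1$ or in $W_2$. Collecting them accordingly gives the required splitting.

\item[$2. \Rightarrow 1.$] Let $K$, $x$ and $U$ be given, and let $V_0 \supseteq V_1 \supseteq \ldots$ be a base of open neighbourhoods of $x$. Put $T = \{(z,n) \mid n \in \mathbb{N},\ z \in K \cap V_n\}$, and call $n$ the level of $(z,n)$. Call a subset of $T$ \emph{thin} if it has only finitely many points of each level.

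Let $\bY_0 = T \cup \{p\}$, where the points of $T$ are isolated and the neighbourhoods of $p$ are the complements of thin sets. This space is Hausdorff. Thin sets are closed and discrete, so a compact subset of $\bY_0$ meets only finitely many levels. The space $\bY = (\bY_0)_\bot$ is Wilker by Observation \ref{obs:closure}. In $\bX \times \bY$, consider
\[ K' = \{(z,(z,n)) \mid (z,n) \in T\} \cup (K \times \{p\}) \cup \{(x,\bot)\}. \]
This set is compact. In any open cover, the member containing $(x,\bot)$ contains $V_k \times \bY$ for some $k$, and hence all points $(z,(z,n))$ with $n \geq k$. Finitely many members cover $K \times \{p\}$. By the tube lemma, they cover $K \times (\bY_0 \setminus N)$ for some thin $N$. The remaining points of $K'$ correspond to points of $N$ of level below $k$, of which there are finitely many.

Since $K' \subseteq (U \times \bY) \cup (\bX \times \bY_0)$, condition (2) provides compact sets $K_1 \subseteq U \times \bY$ and $K_2 \subseteq \bX \times \bY_0$ covering $K'$. The projection of $K_2$ to $\bY_0$ misses some level $n$. So $(z,(z,n)) \in K_1$ for all $z \in K \cap V_n$. The projection $C$ of $K_1$ to $\bX$ is compact and satisfies $K \cap V_n \subseteq C \subseteq U$.
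\end{description}
\end{proof}
\end{theorem}

Taking a singleton for $\bY$ shows that relatively locally compact spaces are Wilker. For this stronger property, the analogue of Problem \ref{prob:smyth} has a positive answer.

\begin{proposition}
If $\bX$ is relatively locally compact, then so is $P_S(\bX)$. In particular, $P_S(\bX)$ is Wilker.
\begin{proof}
Let $\mathcal{K} \subseteq P_S(\bX)$ be compact, and let $\Box U$ be a basic neighbourhood of some $A \in \mathcal{K}$. The union $K = \bigcup \mathcal{K}$ is compact, since a directed open cover $(W_j)_j$ of $K$ gives a directed open cover $(\Box W_j)_j$ of $\mathcal{K}$.

Apply the hypothesis to $K$ and $U$ at each point of $A$. As $A$ is compact, taking finite unions gives an open $V \supseteq A$ and a compact $C$ with $K \cap V \subseteq C \subseteq U$. Note that $C$ is non-empty, since it contains $A$. The set $\mathcal{C} = \{B \in P_S(\bX) \mid B \subseteq \up C\}$ is compact, because it is contained in every neighbourhood of its element $\up C$. Finally, $A \in \Box V$ and $\mathcal{K} \cap \Box V \subseteq \mathcal{C} \subseteq \Box U$.
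\end{proof}
\end{proposition}

We do not know whether first countability can be dropped from Theorem \ref{theo:productive}, nor whether a counterexample to Problem \ref{prob:smyth} can itself be core-compact.

\end{document}
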